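# The Morse index of blow-up solutions of the Hartree–Brezis–Nirenberg problem: all $N\ge4$, all $0<\mu<N$, any number of bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the blow-up of positive solutions of the critical Hartree–Brezis–Nirenberg problem as $\varepsilon\to0$, with no assumption on their energy, and compute their Morse index. For $\mu<N-2$ there is always exactly one bubble. For $\mu\ge N-2$ several bubbles can occur. The index is the number of bubbles plus the index of an explicit function of their positions, provided the critical point is nondegenerate and its critical value is nonzero.

## 1. Introduction

Throughout, $N\ge4$, $0<\mu<N$, and $\Omega\subset\mathbb R^N$ is a smooth bounded connected domain. Put
$$s=\tfrac{N-2}2,\qquad p=\tfrac{2N-\mu}{N-2},\qquad q=\tfrac2s\le2,\qquad I\varphi=|\cdot|^{-\mu}*\varphi,\qquad d(x)=\operatorname{dist}(x,\partial\Omega).$$
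Functions on $\Omega$ are extended by zero. We study classical solutions of
$$-\Delta u=(Iu^p)u^{p-1}+\varepsilon u,\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}$$
Write $v=Iu^p$ and $f=f(u)=vu^{p-1}$. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues in $H^1_0(\Omega)$ of
$$-\Delta\phi=\lambda(K\phi+\varepsilon\phi),\qquad K\phi=(p-1)vu^{p-2}\phi+p\,u^{p-1}I(u^{p-1}\phi).$$
The right side defines a positive compact form. This holds even when $p<2$, by Hardy's inequality and $u^{p-2}\le C/d$.

The Morse index is $\operatorname{ind}u=\#\{j:\lambda_j<1\}$, and $\operatorname{ind}_0u=\#\{j:\lambda_j\le1\}$. For a quadratic form, $\operatorname{ind}$ and $\operatorname{ind}_0$ count the negative and the nonpositive eigenvalues.

### Previous results

Pan, Wen and Yang [PWY] considered solutions whose Hardy–Littlewood–Sobolev quotient tends to the best constant. These concentrate at one critical point $x_0$ of the Robin function $R$ [YZ1]. For $N\ge6$, $0<\mu<4$ and $x_0$ nondegenerate, they proved $\operatorname{ind}u=1+\operatorname{ind}D^2R(x_0)$. To my knowledge this is the best Morse index result for (1).

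Existence and local uniqueness of one-bubble solutions are studied in [YYZ, SYZ]. The one-bubble spectrum of the slightly subcritical Hartree equation is studied in [CCYZ].

More is known for local equations:

- One-bubble spectra are computed in [GP, T].
- Multi-bubble solutions of the slightly subcritical equation are treated in [BLR, CKL].
- König and Laurain [KL] classified blow-up for the Brezis–Nirenberg problem with $N\ge4$.
- The multi-bubble spectrum of that problem was recently found by Yang and Zhao [YZ2] for $N\ge5$, and by Cingolani, Yang and Zhao [CYZ] for $N=4$.

### New results

Let $\Gamma$ be the fundamental solution of $-\Delta$. Let $G(x,y)=\Gamma(x-y)-H(x,y)$ be the Green function, and $R(x)=H(x,x)$. We also write $G$ for the Green operator. Put $\theta=\frac{N-2}{N+2}$ if $\mu=N-2$, and $\theta=0$ otherwise. Define
$$m_{ii}(x,y)=H(x,y),\qquad m_{ij}(x,y)=-G(x,y)-\theta\,\Gamma(x-y)\quad(i\ne j).$$
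For distinct points $\xi=(\xi_1,\dots,\xi_k)$ of $\Omega$, let $M(\xi)=(m_{ij}(\xi_i,\xi_j))$ and
$$\Phi_k(\xi)=\min\Big\{\langle M(\xi)b,b\rangle:\ b_i\ge0,\ \sum b_i^q=1\Big\},\qquad \Psi_\kappa(a,\xi)=\tfrac12\langle M(\xi)a,a\rangle-\tfrac\kappa q\sum a_i^q .$$
Thus $\Phi_1=R$. We write $\|a\|_q=(\sum a_i^q)^{1/q}$.

Let $U=c_0(1+|y|^2)^{-s}$ solve $-\Delta U=f(U)$ in $\mathbb R^N$. Put $U_{\ell,z}=\ell^{-s}U((\cdot-z)/\ell)$ and $A=\int(-\Delta U)$. Set
$$\Theta(\delta)=\frac{\|U\|_2^2}{sA^2}\,\delta^{4-N}\quad(N\ge5),\qquad \Theta(\delta)=\frac{\log(1/\delta)}{8\pi^2}\quad(N=4).$$

**Theorem 1 (classification).** Let $u_n$ solve (1) with $0\le\varepsilon_n\to0$ and $\|u_n\|_\infty=:c_0\delta_n^{-s}\to\infty$. Along a subsequence there are $k\ge1$, numbers $\ell_i\ge1$, and points $x_{i,n}\to\xi_i$, with $\xi_1,\dots,\xi_k\in\Omega$ distinct, such that
$$u_n-\sum_iU_{\ell_i\delta_n,x_{i,n}}\to0\quad\text{in }\dot H^1(\mathbb R^N).$$
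Put $a_i=\ell_i^s$. Then:

- (a) If $\mu<N-2$, then $k=1$.
- (b) $\varepsilon_n\Theta(\delta_n)\to\kappa\in[0,\infty)$, and $(a,\xi)$ is a critical point of $\Psi_\kappa$. The function $\Phi_k$ is smooth near $\xi$, with $\nabla\Phi_k(\xi)=0$ and $\Phi_k(\xi)=\kappa\|a\|_q^{q-2}$.
- (c) If $k=1$ or $\mu\ne N-2$, then $\kappa>0$.

**Theorem 2 (Morse index).** In Theorem 1 suppose $\kappa>0$. Then for large $n$
$$k+\operatorname{ind}D^2\Phi_k(\xi)\le\operatorname{ind}u_n\le\operatorname{ind}_0u_n\le k+\operatorname{ind}_0D^2\Phi_k(\xi). \tag{2}$$
In particular, if $\xi$ is nondegenerate, then $u_n$ is nondegenerate and $\operatorname{ind}u_n=k+\operatorname{ind}D^2\Phi_k(\xi)$.

More precisely, $\lambda_1,\dots,\lambda_k\to1/(2p-1)$, and $\lim\lambda_{k(N+2)+1}>1$. With $C_N=A^2/\|\nabla\partial_1U\|_2^2$,
$$\lambda_{k+j}=1+C_N(\gamma_j+o(1))\delta_n^N\quad(1\le j\le Nk),$$
$$\lambda_{k(N+1)+j}=1+C_N(\alpha_j+o(1))\delta_n^{N-2}\quad(1\le j\le k).$$
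Here $\gamma_j$ and $\alpha_j$ are the increasingly ordered eigenvalues of the forms
$$\beta\mapsto\tfrac12\|a\|_q^2\,D^2\Phi_k(\xi)[(\ell_i\beta_i)_i],\qquad \mathcal S(t)=s^2\sum_{i<j}|M_{ij}|a_ia_j(t_i-t_j)^2+s^2(2-q)\kappa\sum a_i^qt_i^2 .$$
All $\alpha_j$ are positive, except that $\alpha_1=0$ when $N=4$. In that case
$$\lambda_{5k+1}=1+\Big(\frac{5|a|^2}{2k}+o(1)\Big)\varepsilon_n\delta_n^2 .$$
If instead $\kappa=0$, then (2) holds with its right side increased by $1$.

**Theorem 3 (converse).** Let $k=1$ or $\mu\ge N-2$. Let $\xi$ be a nondegenerate critical point of $\Phi_k$ with $\Phi_k(\xi)>0$. Then for all small $\varepsilon>0$ there are solutions of (1) that blow up with $k$ bubbles at $\xi$ as $\varepsilon\to0$. For $N\ge5$, $\mu\ge N-2$ and any $k$, some domain has such solutions with Morse index exactly $k$.

These theorems have the following consequences.

- The case $k=1$ extends the theorem of [PWY] to all $N\ge4$ and all $\mu\in(0,N)$. Their energy hypothesis forces $k=1$, because $k$ bubbles multiply the limiting quotient by $k^{1-1/p}$.
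- For $\mu<N-2$ that hypothesis is unnecessary. This has no analogue for the local equation, which has multi-bubble solutions on dumbbell domains [MP]. By Theorem 3, the threshold $N-2$ is sharp for $N\ge5$.
- For $\mu\ne N-2$, the solutions with $\varepsilon=0$ are uniformly bounded on every smooth domain, by Theorem 1(c).

At a nondegenerate $\xi$ only one case is left unresolved: $\mu=N-2$, $k\ge2$ and $\Phi_k(\xi)=0$. There the index is determined up to $1$. Dimension three is not treated.

We usually drop the subscript $n$. The symbol $O(\delta^+)$ means $O(\delta^c)$ for some $c>0$. We use the standard estimates
$$G(x,y)\asymp d(y)|x-y|^{2-N}\quad\text{for $x$ in a compact subset of }\Omega, \tag{3}$$
$$|\cdot|^{-\alpha}*(1+|\cdot|)^{-\beta}\le C(1+|\cdot|)^{-\alpha}\quad(0<\alpha<N<\beta). \tag{4}$$

## 2. The bubble and the reduced function

The positive solutions $w\in L^{2N/(N-2)}(\mathbb R^N)$ of $w=\Gamma*f(w)$ are exactly the $U_{\ell,z}$. This is proved in [Le]; see also [DY, GHPS].

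The spectrum of $-\Delta\phi=\lambda f'(U)\phi$ in $\dot H^1$ is found as in [LLTX]. Write $\phi=U\varphi$ and regard $\varphi$ as a function on $S^N$ by stereographic projection. The forms
$$\int|\nabla\phi|^2,\qquad\int(IU^p)U^{p-2}\phi^2,\qquad\int U^{p-1}\phi\,I(U^{p-1}\phi)$$
become constant multiples of the conformal Laplacian form, the $L^2$ form, and the form with chordal kernel $|x-y|^{-\mu}$. They agree at $\varphi=1$. By the Funk–Hecke formula, the spherical harmonics of degree $l$ give the eigenvalue
$$\frac{(l+s)(l+s+1)}{s(s+1)}\Big[p-1+p\prod_{j=0}^{l-1}\frac{j+\mu/2}{j+N-\mu/2}\Big]^{-1}.$$
This is strictly increasing in $l$. It equals $1/(2p-1)$ for $l=0$ and $1$ for $l=1$.

The eigenspace for $1$ is therefore spanned by $z_0=y\cdot\nabla U+sU$ and $z_\alpha=\partial_\alpha U$, $1\le\alpha\le N$. These functions are $\pm sU$ times the coordinates of $S^N$, so they are orthogonal and have equal norms in $\dot H^1$. This also gives
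$$C_N=\frac{2^{N+2}(N+1)|S^{N-1}|^2}{N(N+2)|S^N|},\qquad C_4=20\pi^2 .$$

For centres $x_i$ and $\eta=(t,\beta)\in\mathbb R^k\times\mathbb R^{Nk}$, put
$$Y_i(x)=t_i(x-x_i)+\beta_i,\qquad X_i=Y_i\cdot\nabla+st_i,\qquad \eta_*=((1,\dots,1),0).$$
A superscript shows the variable in which an operator acts.

Let $\partial_\eta$ be the derivative in $(a,\xi)$ in the direction $(st_ia_i,\beta_i)_i$. At a critical point of $\Psi_\kappa$, let $\mathcal H(\eta)$ be the Hessian in this direction. Take $x_i=\xi_i$, move $\xi_i$ by the flow of $Y_i$ for time $\tau$, and multiply $a_i$ by $e^{st_i\tau}$. Differentiating in $\tau$ gives, with kernels evaluated at $(\xi_i,\xi_j)$,
$$\partial_\eta\Psi_\kappa=\sum_{i,j}a_ia_jX_i^xm_{ij}-s\kappa\sum t_ia_i^q, \tag{5}$$
$$\mathcal H(\eta)=\sum_{i,j}a_ia_jX_i^x(X_i^x+X_j^y)m_{ij}-2s\kappa\sum t_i^2a_i^q. \tag{6}$$

**Lemma 4.** Suppose $\kappa\ge0$, all $a_i>0$, and $\nabla_a\Psi_\kappa(a,\xi)=0$. Then $\Phi_k$ is smooth near $\xi$, $\Phi_k(\xi)=\kappa\|a\|_q^{q-2}$, and $\nabla_\xi\Psi_\kappa(a,\xi)=\frac12\|a\|_q^2\nabla\Phi_k(\xi)$.

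If this gradient vanishes, then $\eta_*$ is $\mathcal H$-orthogonal to $\mathcal T=\{\eta:\sum a_i^qt_i=0\}$, and
$$\mathcal H(t,0)=\mathcal S(t),\qquad \min_t\mathcal H(t,\beta)=\tfrac12\|a\|_q^2D^2\Phi_k(\xi)[\beta].$$

Conversely, if $\Phi_k(\xi)>0$, the hypothesis holds with $\kappa=\Phi_k(\xi)$ and $a$ a minimizer in the definition of $\Phi_k$.

*Proof.* We have $(Ma)_i=\kappa a_i^{q-1}$, and $M_{ij}<0$ for $i\ne j$. For $b_i=a_i\tau_i$ this gives the following identity, a version of which is used in [YZ2, CYZ]:
$$\langle Mb,b\rangle=\sum_{i<j}|M_{ij}|a_ia_j(\tau_i-\tau_j)^2+\kappa\sum a_i^q\tau_i^2 .$$
It implies $\mathcal H(t,0)=\mathcal S(t)$.

On $\Sigma=\{b\ge0:\|b\|_q=\|a\|_q\}$, Jensen's inequality gives $\sum a_i^q\tau_i^2\ge\sum a_i^q$. So $a$ is the unique minimizer of $\langle Mb,b\rangle$ on $\Sigma$, and it is nondegenerate. By compactness and the implicit function theorem, the minimizer depends smoothly on $\xi$. This proves the first assertions.

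For $b\in\Sigma$ we have $\Psi_\kappa(\tau b,\xi)=\frac{\tau^2}2\langle M(\xi)b,b\rangle-\frac\kappa q\tau^q\|a\|_q^q$. At a critical point the mixed derivatives between $\tau$ and $(b,\xi)$ vanish. This is the stated orthogonality. Since $\mathcal H(\eta_*)\ge0$, minimizing over $t$ gives the Hessian of $\frac12\min_\Sigma\langle M(\cdot)b,b\rangle$.

Finally let $\Phi_k(\xi)>0$. If a minimizer had $b_i=0$, then $(Mb)_i<0$, and increasing $b_i$ would lower $\langle Mb,b\rangle/\|b\|_q^2$. So the minimizer is positive, and the Lagrange equation applies. ∎

## 3. A priori estimates

We use moving spheres. At the boundary the idea goes back to [FLN, H]. In the interior it follows the proof of Schoen's Harnack inequality in [LZ]; see [JLX] for integral equations. The lack of a Lipschitz bound for $u^{p-1}$ is handled by Hardy's inequality.

Let $u$ solve (1) with $\varepsilon\ge0$. For $z\in\mathbb R^N$ and $\lambda>0$ put
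$$x^\lambda=z+\frac{\lambda^2(x-z)}{|x-z|^2},\qquad u_\lambda(x)=\Big(\frac\lambda{|x-z|}\Big)^{N-2}u(x^\lambda),\qquad v_\lambda=Iu_\lambda^p.$$
Where $u_\lambda>0$ we have $-\Delta u_\lambda=v_\lambda u_\lambda^{p-1}+\varepsilon(\lambda/|x-z|)^4u_\lambda$. For $|x-z|>\lambda$, a change of variables gives
$$(v_\lambda-v)(x)=\int_{|y-z|>\lambda}\mathcal K(x,y)(u_\lambda^p-u^p)(y)\,dy,$$
where, with $\tau(x)=|x-z|^2-\lambda^2$,
$$\mathcal K(x,y)=|x-y|^{-\mu}-\big(|x-y|^2+\tau(x)\tau(y)/\lambda^2\big)^{-\mu/2}>0 .$$

**Lemma 5.** Let $0<\lambda'<\lambda''<r$ and $D_\lambda=\{\lambda<|x-z|<r\}$. Suppose that for every $\lambda\in[\lambda',\lambda'']$:

- (i) $O_\lambda:=D_\lambda\cap\{u_\lambda>0\}\subset\Omega$, and $u_\lambda\le u$ on $\partial B_r(z)$;
- (ii) $\int_{|y-z|>r}\mathcal K(x,y)(u_\lambda^p-u^p)\,dy<0$ for $x\in D_\lambda$.

If $u_\lambda\le u$ in $D_\lambda$ for $\lambda=\lambda'$, then this holds for all $\lambda\in[\lambda',\lambda'']$.

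*Proof.* Constants in this proof may depend on $u,z,r,\lambda'$, but not on $\lambda$. The function $w=(u_\lambda-u)^+1_{D_\lambda}$ is Lipschitz and vanishes outside $O_\lambda$. Where $w>0$, we have $v_\lambda-v\le C\,Iw$ by (ii), and
$$u_\lambda^{p-1}-u^{p-1}\le Cu_\lambda^{p-2}w\le Cw/u_\lambda.$$
Test the difference of the two equations with $w$. Since $I$ is bounded on $L^2(\Omega)$,
$$\|\nabla w\|_2^2\le C\|w\|_2\|w/u_\lambda\|_2\le C|\{w>0\}|^{1/N}\|\nabla w\|_2^2 .$$
The last step uses Sobolev's inequality, Hopf's bound $u\ge cd$, and Hardy's inequality for $w(x^\lambda)\in H^1_0(\Omega)$. Hence either $w=0$ or $|\{w>0\}|\ge c$.

Suppose $w=0$ for some $\lambda$. Then $v_\lambda<v$ in $D_\lambda$ by (ii), so $-\Delta(u-u_\lambda)>0$ in $O_\lambda$. Thus $u_\lambda<u$ in $D_\lambda\cap\Omega$. For nearby $\lambda$ the set $\{w>0\}$ has small measure, so it is empty. The set of good $\lambda$ is therefore open and closed. ∎

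**Proposition 6.** There is $d_0>0$ such that every solution with $\varepsilon\ge0$ and $\|u\|_\infty=c_0\delta^{-s}\ge1$ satisfies
$$u\le C\delta^s\ \text{ on }\{d\le d_0\},\qquad \int_\Omega u^p\le C\delta^{\mu/2},\qquad\int_\Omega(-\Delta u)\le C\delta^s,$$
where $C=C(\Omega,\mu)$.

*Proof.* Write $\bar u=\|u\|_\infty$.

*Step 1: the boundary.* Let $\nu$ be the outer normal, and let $\operatorname{dist}(z,\Omega)\ge d_0$ with $d_0$ small. For $y\in\partial\Omega\cap B_{37d_0}(z)$, Taylor expansion of the signed distance gives $(z-y)\cdot\nu(y)\ge d_0-Cd_0^2>0$. So inside this ball, a ray from $z$ that has entered $\Omega$ stays in $\Omega$.

Apply Lemma 5 with $[\lambda',\lambda'']=[d_0,6d_0]$ and $r=37d_0$. The ray property gives $O_\lambda\subset\Omega$. Outside $B_r(z)$ we have $u_\lambda=0$ and $u\not\equiv0$. Also $u_{d_0}=0$ in $D_{d_0}$. So all hypotheses hold.

Let $d(x)\le d_0$, let $\bar x$ be the nearest boundary point, and put $\bar z=\bar x+2d_0\nu(\bar x)$. For $z\in B_{d_0}(\bar z)$, the choice $\lambda=\sqrt2|x-z|$ gives $u(x)\le2^su(2x-z)$. Averaging in $z$,
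$$u\le C\int_\Omega u\quad\text{on }\{d\le d_0\}. \tag{7}$$
Taking $z=\bar z$ shows that some point $x_*$ has $d(x_*)\ge d_0$ and $u(x_*)\ge2^{-s}\bar u$.

*Step 2: the interior.* Let $r=d_0/10$, let $\underline u$ be the minimum of $u$ on $\bar B_{5r}(x_*)$, and put $\lambda''=c_*r(\underline u/\bar u)^{1/(N-2)}$ with $c_*\le\frac12$ small. Let $z\in B_r(x_*)$ and $\lambda\le\lambda''$. Then
$$u_\lambda(y)\le c_*^{N-2}\,\underline u\,(r/|y-z|)^{N-2}.$$
So (i) holds, and $u^p-u_\lambda^p\ge\underline u^p/2$ for $r\le|y-z|\le4r$.

For $x\in D_\lambda$ and $|y-z|\ge2r$ we have $\mathcal K(x,y)\asymp|y-z|^{-\mu}\min\{1,\tau(x)/\lambda^2\}$. The integral in (ii) is therefore at most
$$\min\{1,\tau(x)/\lambda^2\}\,\underline u^pr^{N-\mu}(-c+Cc_*^{2N-\mu}).$$
This is negative for a small $c_*=c_*(N,\mu)$.

The comparison holds for very small $\lambda$. Indeed, $|x-z|^su$ increases along rays in a small ball about $z$, which gives it in that ball. Outside that ball $u_\lambda\to0$ uniformly as $\lambda\to0$.

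By Lemma 5 the comparison holds for $\lambda''$. Differentiating it on the sphere gives $(x-z)\cdot\nabla u(x)+su(x)\ge0$ when $|x-z|=\lambda''$. Varying $z$, we obtain $|\nabla\log u|\le s/\lambda''$ on $B_{\lambda''}(x_*)$. On this ball, then, $u\ge c\bar u$ and $-\Delta u\ge c(\lambda'')^{N-\mu}\bar u^{2p-1}$.

Comparison with a paraboloid gives $\bar u\ge c(\lambda'')^{N+2-\mu}\bar u^{2p-1}$. Since $2p-2=(N+2-\mu)/s$, this says $\lambda''\le C\delta$. Equivalently, $\underline u\le C\delta^s$.

*Step 3: integral bounds.* Green's formula and (3) give $\int(-\Delta u)\,d\le C\underline u\le C\delta^s$. Since $G1\le Cd$, it follows that $\int u\le C\delta^s$. Now (7) gives the first bound.

By that bound and (3), $u\le\Gamma*(1_{\{d\ge d_0/2\}}(-\Delta u))+C\delta^s$. Hence $|\{u>t\}|\le C(\delta^s/t)^{N/(N-2)}$. Since $p>N/(N-2)$, integrating up to $t=\bar u$ gives the second bound.

On $\{d\le d_0/2\}$ we now have $v\le C\delta^{\mu/2}$, and so $f\le C\delta^{s+2}$. Since $\varepsilon$ is below the first Dirichlet eigenvalue, the third bound follows. ∎

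From now on $u=u_n$ is as in Theorem 1, and we pass to subsequences freely.

**Proposition 7.** There are points $x_1,\dots,x_k$ with $d(x_i)\ge d_0/2$ and $|x_i-x_j|/\delta\to\infty$ for $i\ne j$, such that
$$\delta^su(x_i+\delta\,\cdot)\to U_{\ell_i,0}\quad\text{in }C^1_{loc}\cap H^2_{loc},\qquad\min_i\ell_i=1. \tag{8}$$
With $\mathsf r(x)=\delta+\min_i|x-x_i|$,
$$u\asymp\delta^s\mathsf r^{2-N}d,\qquad|\nabla u|\le C\delta^s\mathsf r^{1-N},\qquad v\le C\delta^{\mu/2}\mathsf r^{-\mu},\qquad f\le C\delta^{s+2}\mathsf r^{-N-2}. \tag{9}$$

*Proof.* Let $w=\delta^su(\delta\,\cdot)$. Then $w\le c_0$, and both $\int w^p$ and $\int_{\Omega/\delta}(-\Delta w)$ are bounded. Fix $y\in\Omega/\delta$ and $r>0$, and put $S=\sup_{B_{2r}(y)}w$. On $B_r(y)$ we have $Iw^p\le Cr^{-\mu}+Cr^{N-\mu}S^p$. Splitting Green's formula at radius $r$ gives
$$w(y)\le C_0r^{2-N}+C\big(r^{2-\mu}S^{p-1}+r^{N+2-\mu}S^{2p-1}+\varepsilon\delta^2r^2S\big).$$
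Define $r=r(y)$ by $C_0r^{2-N}=w(y)/2$. Suppose that $S\le2^{N-2}w(y)$ and $\delta r\le\operatorname{diam}\Omega$. Dividing by $w(y)$ gives
$$\tfrac12\le C\big(r^{-2}+r^{-(N+2-\mu)}+\varepsilon\big).$$
So $r\le C$, which means $w(y)\ge c_1$ for a fixed $c_1\in(0,c_0)$.

Let $P=\{w\ge c_1\}$, and let $y$ maximize $w\cdot\operatorname{dist}(\cdot,P)^{N-2}$. If $\operatorname{dist}(y,P)\ge4r(y)$, both conditions above hold, so $y\in P$, a contradiction. Hence $w\le2C_04^{N-2}\operatorname{dist}(\cdot,P)^{2-N}$ everywhere.

By Proposition 6, $\delta P\subset\{d\ge d_0\}$. Both $w$ and $\Delta w$ are bounded, so $\nabla w$ is bounded near $P$. Each unit ball centred in $P$ therefore carries a fixed amount of $\int w^p$. Thus $P$ lies within bounded distance of finitely many of its points $y_i$, whose mutual distances diverge. It follows that
$$w\le C\sum_i(1+|y-y_i|)^{2-N}.$$

By elliptic estimates and dominated convergence, $w(y_i+\cdot)$ converges to a positive solution of $w=\Gamma*f(w)$ with this decay. The limit is a bubble. Recentring gives (8).

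The upper bounds in (9) follow from (4) and scaled gradient estimates. The lower bound follows from (3), because $f\ge c\delta^{-s-2}$ on $B_\delta(x_i)$. ∎

The $\dot H^1$ convergence in Theorem 1 follows from (8) and (9). Put
$$\omega=A\delta^s,\qquad\hat u=u/\omega,\qquad\hat f=f/\omega .$$

**Lemma 8.** Fix $i$, and let $\delta\ll\sigma\ll1$ with $(x_j-x_i)/\sigma\to\zeta_j\in\mathbb R^N\cup\{\infty\}$. Then
$$\sigma^{2s}\hat u(x_i+\sigma\,\cdot)\to\sum_{\zeta_j\ne\infty}a_j\Gamma(\cdot-\zeta_j)$$
in $C^1_{loc}$ away from the $\zeta_j$.

*Proof.* By (9), these functions are precompact in $L^1_{loc}$, and in $C^1_{loc}$ away from the $\zeta_j$. Every limit vanishes at infinity. By (8) and (9), their negative Laplacians converge to point masses $a_j$ at the $\zeta_j$. Liouville's theorem identifies the limit. ∎

## 4. Proof of Theorem 1

Let $\chi$ be a cutoff, radial about $x_i$ and equal to $1$ near $x_i$. Define
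$$\mathcal P_i(w)=-\int\big(\tfrac12|\nabla w|^2Y_i-(X_iw)\nabla w\big)\cdot\nabla\chi .$$
The vector field in brackets has divergence $(-\Delta w)X_iw$. So $\mathcal P_i(w)=\int(-\Delta w)\chi X_iw$ for smooth $w$. A direct computation gives $\mathcal P_i(\Gamma(\cdot-x_i))=0$. By polarization, if $h$ is harmonic on $\operatorname{supp}\chi$,
$$\mathcal P_i\big(a\Gamma(\cdot-x_i)+h\big)=a\,X_ih(x_i). \tag{10}$$

### Step 1: the points stay apart

Suppose that the least distance $\sigma=|x_1-x_2|$ tends to $0$. Translate so that $x_1=0$, and take $\eta=\eta_*$. Let $\chi(x)=\chi_0(|x|/\sigma)$ be nonincreasing in $|x|$, equal to $1$ on $B_{\sigma/4}$, and supported in $B_{\sigma/2}$. Multiply (1) by $\chi X_1u$, integrate by parts, and symmetrize the double integral:
$$-\mathcal P_1(u)=\varepsilon\int\big(\chi+\tfrac12x\cdot\nabla\chi\big)u^2+\frac1p\int(x\cdot\nabla\chi)vu^p+\frac\mu{4p}\iint\frac{(\chi(x)-\chi(y))(|y|^2-|x|^2)}{|x-y|^{\mu+2}}u^p(x)u^p(y).$$
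The last kernel is $O(|x-y|^{-\mu})$, so the computation is justified by first regularizing the Riesz kernel.

That kernel is also nonnegative. By (9), therefore,
$$(\sigma/\delta)^{2s}\mathcal P_1(u)\le C\big(\varepsilon\sigma^2+(\delta/\sigma)^2\big)\to0.$$
By Lemma 8 and (10), the left side tends to $A^2sa_1\sum_{j\ne1}a_j\Gamma(\zeta_j)>0$. This is a contradiction. So $x_i\to\xi_i$ with the $\xi_i$ distinct.

### Step 2: the solution away from the points

Fix $r_0$ so that the balls $B_{4r_0}(\xi_i)$ are disjoint and lie in $\Omega$. Let $\tilde a_i=\int_{B_{r_0}(\xi_i)}\hat f$, so that $\tilde a_i\to a_i$. Replace $x_i$ by the barycentre of $\hat f$ on this ball. By (8) and (9), this moves $x_i$ by $o(\delta)$. Put $B_i=B_{r_0}(x_i)$ and $\Omega'=\Omega\setminus\bigcup \bar B_{r_0/2}(x_i)$.

Let $G_\varepsilon$ be the Green function of $-\Delta-\varepsilon$, and set
$$g=\sum\tilde a_iG(\cdot,x_i),\qquad g_\varepsilon=\sum\tilde a_iG_\varepsilon(\cdot,x_i).$$
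In $\hat u=G_\varepsilon\hat f$, expand the kernel to second order at each $x_i$. The first moments vanish. By (9), the second moments are $O(\delta^2|\log\delta|)$, and $\hat f=O(\delta^2)$ away from the $x_i$. With elliptic estimates this gives
$$\hat u=g_\varepsilon+O(\delta^2|\log\delta|),\qquad g_\varepsilon=g+O(\varepsilon)\qquad\text{in }C^1(\overline{\Omega'})\cap H^2(\Omega'). \tag{11}$$
We also have
$$\int_{B_i}\hat u^2=(sa_i^q+o(1))\,\Theta(\delta). \tag{12}$$
For $N\ge5$ this is dominated convergence. For $N=4$, Lemma 8 gives $\hat u=(a_i+o(1))\Gamma(\cdot-x_i)$ where $\delta\ll|x-x_i|\ll1$, and (12) follows by integration.

### Step 3: the nonlocal term

Take cutoffs radial about $x_i$ as follows:

- $\chi_i=1$ on $B_{2r_0}(x_i)$, with support in $B_{3r_0}(x_i)$;
- $\tilde\chi_i=1$ on $B_{r_0/2}(x_i)$, with support in $B_i$.

Put
$$Z_\eta=\sum\chi_iX_i\hat u,\qquad\varrho=u^p,\qquad\varrho_i=\tilde\chi_i\varrho,\qquad\varrho_0=\varrho-\sum_{i=1}^k\varrho_i.$$
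Since $p>1$, we have $\varrho\in C^1_c(\mathbb R^N)$. By (9),
$$\|\varrho_0\|_{C^1}\le C\delta^{N-\mu/2},\qquad\int|x-x_i|\varrho_i=\delta^{\mu/2}O(\delta^+). \tag{13}$$
Moreover, $\delta^{-\mu/2}\varrho_i$ converges to the point mass $A_1\ell_i^{\mu/2}$ at $\xi_i$, where $A_1=\int U^p$.

Define $\tilde X_i=Y_i\cdot\nabla+(N-\frac\mu2)t_i$ and $\mathcal D_i=Y_i\cdot\nabla+\frac\mu2t_i$. Then
$$p\,u^{p-1}X_iu=\tilde X_i\varrho,\qquad I\tilde X_i=\mathcal D_iI,\qquad\int\varphi\,\tilde X_i\psi=-\int\psi\,\mathcal D_i\varphi . \tag{14}$$
In particular $\int(I\varrho_i)\tilde X_i\varrho_i$ equals its own negative, so it vanishes. In $\int v\chi_i\tilde X_i\varrho$, all terms containing $\varrho_0$ are $O(\delta^N)$. Hence
$$\int\hat fZ_\eta=-J_\eta+O(\delta^2),\qquad J_\eta:=\frac1{p\omega^2}\sum_{i\ne j}\iint\big(\mathcal D_i^x|x-y|^{-\mu}\big)\varrho_i(x)\varrho_j(y). \tag{15}$$
Here and below $i,j$ run from $1$ to $k$.

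If $k=1$, then $J_\eta=0$. If $k\ge2$, then $J_\eta=O(\delta^{\mu-2s})$ and $J_{\eta_*}\ge c\delta^{\mu-2s}$.

Suppose $\mu=N-2$. Then $\mathcal D_i=X_i$ and $\theta=1/p$. The identity $IU^p=-\Delta U/U^{p-1}$, read at infinity, gives $A_1=N(N-2)c_0^{2-p}$. Direct integration gives $A_1=c_0^p|S^{N-1}|/N$. Since $A=(N-2)|S^{N-1}|c_0$, we get $(A_1/A)^2|x|^{2-N}=\Gamma(x)$.

Consequently, whenever $k=1$ or $\mu\ge N-2$,
$$J_\eta\to\theta\sum_{i\ne j}a_ia_jX_i^x\Gamma(x-y)\big|_{(\xi_i,\xi_j)}. \tag{16}$$

### Step 4: the balance law

Let $m^0_{ij}$ denote $m_{ij}$ with $\theta$ replaced by $0$. Use (10), (11), (15), and the identity $\hat uX_i\hat u=\frac12\operatorname{div}(\hat u^2Y_i)-t_i\hat u^2$. We obtain
$$\int(\Delta\hat u+\varepsilon\hat u+\hat f)Z_\eta=\sum_{i,j}\tilde a_i\tilde a_jX_i^xm^0_{ij}(x_i,x_j)-\varepsilon\sum t_i\int_{B_i}\hat u^2-J_\eta+O(\varepsilon+\delta^2|\log\delta|). \tag{17}$$
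The left side vanishes by (1).

Taking $\eta=\eta_*$ shows that $\varepsilon\sum\int_{B_i}\hat u^2+J_{\eta_*}$ is bounded. If $k\ge2$, this forces $\mu\ge2s=N-2$. This proves (a).

It also shows, by (12), that $\varepsilon\Theta(\delta)\to\kappa<\infty$ along a subsequence. By (5), (12) and (16), the right side of (17) tends to $\partial_\eta\Psi_\kappa(a,\xi)$. With Lemma 4 this proves (b).

### Step 5: positivity of $\kappa$

If $k=1$, then $\kappa=R(\xi_1)>0$. Suppose $k\ge2$, $\mu>N-2$ and $\kappa=0$. Then
$$\tau_n:=\varepsilon\Theta(\delta)+\delta^{\mu-2s}\to0.$$
The error in (17) is $o(\tau_n)$, because $\Theta(\delta)\to\infty$ and $\mu-2s<2$. So at the point $(\tilde a,x_1,\dots,x_k)$ we have $|\nabla\Psi_0|\le C\tau_n$. Since $\partial_{\eta_*}\Psi_0=2s\Psi_0$, we also have $\Psi_0\ge c\tau_n$ there.

The function $\Psi_0$ is real analytic, because $H$ is harmonic in $(x,y)$. It vanishes at $(a,\xi)$. The Łojasiewicz inequality [Ł] gives $|\Psi_0|^\gamma\le C|\nabla\Psi_0|$ near $(a,\xi)$ for some $\gamma<1$. Thus $\tau_n^\gamma\le C\tau_n$, which contradicts $0<\tau_n\to0$. This proves (c). ∎

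## 5. Proof of Theorem 2

Let $L=-\Delta-\varepsilon-K$ and $Q(\phi,\psi)=\langle L\phi,\psi\rangle$. The operator representing $Q$ on $H^1_0$ has eigenvalues $1-1/\lambda_j$.

Put $W=vu^{p-2}=f/u$. The Riesz kernel is positive definite, so the Cauchy–Schwarz inequality and (9) give
$$0\le\langle K\phi,\phi\rangle\le(2p-1)\int W\phi^2,\qquad W\le C\delta^2\mathsf r^{-4}/d.$$
By Hardy's inequalities at a point and at the boundary, for $\Lambda\ge1$,
$$\int_{\{\mathsf r\ge\Lambda\delta\}}W\phi^2\le C(\Lambda^{-2}+\delta^2)\|\nabla\phi\|_2^2,\qquad\|K\phi\|_{H^{-1}}^2\le C\int W\phi^2 . \tag{18}$$

### Step 1: limits of the eigenvalues

Let $\phi_n$ be bounded in $H^1_0$, and let $\phi^i$ be the weak limit of $\delta^s\phi_n(x_i+\delta\,\cdot)$. Then
$$\liminf\|\nabla\phi_n\|_2^2\ge\sum\|\nabla\phi^i\|_2^2,\qquad\langle(K+\varepsilon)\phi_n,\phi_n\rangle\to\sum\langle f'(U_{\ell_i,0})\phi^i,\phi^i\rangle .$$
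For the second statement, (18) lets us discard the region $\{\mathsf r\ge\Lambda\delta\}$ with error $O(\Lambda^{-1})+o(1)$. On each remaining ball we use (8) and Rellich's theorem. Different balls interact by $O_\Lambda(\delta^\mu)$.

It follows that $\lambda_j$ tends to the $j$-th eigenvalue of $k$ copies of the bubble problem. For the upper bound, transplant compactly supported test functions. For the lower bound, apply the two statements above to the span of the first $j$ eigenfunctions.

By Section 2, $k$ eigenvalues tend to $1/(2p-1)$, the next $k(N+1)$ tend to $1$, and the rest stay above $1+c$.

Let $\Pi$ be the spectral projection onto the middle group. Then
$$\|(1-\Pi)\psi\|_{H^1_0}\le C\|L\psi\|_{H^{-1}},\qquad Q(\Pi\psi,\Pi\psi)=Q(\psi,\psi)+O(\|L\psi\|_{H^{-1}}^2). \tag{19}$$

### Step 2: approximate null vectors

The functions $Z_\eta$ are the test functions of [GP]. We add a correction that makes them accurate enough for (19).

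Differentiating (1) and using (14) gives $L(X_iu)=2\varepsilon t_iu$ pointwise. Hence
$$LZ_\eta=E_\eta[\hat u]+2\varepsilon\sum t_i\chi_i\hat u+\mathcal N_\eta, \tag{20}$$
where
$$E_\eta[w]=-\sum(2\nabla\chi_i\cdot\nabla+\Delta\chi_i)X_iw,\qquad\mathcal N_\eta=\omega^{-1}u^{p-1}S_\eta,$$
$$S_\eta(x)=\sum_i\int\frac{\chi_i(x)-\chi_i(y)}{|x-y|^\mu}\tilde X_i\varrho(y)\,dy.$$

The kernel of $S_\eta$ is smooth when $x$ or $y$ lies in some $B_j$. Split $\varrho=\varrho_0+\sum\varrho_j$ and use (13) and (14). This gives $|S_\eta|\le C\delta^{\mu/2}$ in $\Omega$, and
$$S_\eta(x)=\sum_{j\ne i}\int(\mathcal D_i^x+\mathcal D_j^y)|x-y|^{-\mu}\varrho_j(y)\,dy+O(\delta^{N-\mu/2})\quad\text{in }C^1(B_i). \tag{21}$$
By Theorem 1(a), either the sum is empty or $\mu\ge2s$. So $|\mathcal N_\eta|\le Cu^{p-1}$ on the $B_i$, and $|\mathcal N_\eta|\le C\delta^2$ elsewhere. By (9), $\|u^{p-1}\|_{2N/(N+2)}=O(\delta^+)$. Therefore
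$$\|\mathcal N_\eta\|_{H^{-1}}=O(\delta^+),\qquad\langle\mathcal N_\eta,Z_{\eta'}\rangle=-\frac1{p\omega^2}\sum_i\int(\mathcal D_i'S_\eta)\varrho_i+O(\delta^2), \tag{22}$$
where $\mathcal D_i'$ corresponds to $\eta'$.

Define
$$\dot g=\sum_j\tilde a_jX_j^yG(\cdot,y)\big|_{y=x_j},\qquad h_\eta=-\dot g-\sum\chi_iX_ig,\qquad\psi_\eta=Z_\eta+h_\eta .$$
Since $(X_i^x+X_i^y)\Gamma(x-y)=0$, the singularities cancel, and
$$h_\eta=\sum_j\tilde a_j(X_i^x+X_j^y)m^0_{ij}(\cdot,x_j)\quad\text{on }B_i. \tag{23}$$
So $h_\eta$ is bounded in $C^2(\bar\Omega)$, vanishes on $\partial\Omega$, and satisfies $\Delta h_\eta=E_\eta[g]$. Consequently
$$L\psi_\eta=E_\eta[\hat u-g]+2\varepsilon\sum t_i\chi_i\hat u+\mathcal N_\eta-\varepsilon h_\eta-Kh_\eta\to0\quad\text{in }H^{-1}. \tag{24}$$
Here we used (11), (18), (22), and $\varepsilon\|\hat u\|_2=O(\sqrt\varepsilon)$.

The norms are
$$\|\nabla\psi_\eta\|_2^2=\frac{1+o(1)}{C_N}\Big(\delta^{2-N}|t|^2+\delta^{-N}\sum\ell_i^{-2}|\beta_i|^2\Big). \tag{25}$$
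This follows from (8) and the orthogonality of the $z_\alpha$. The tails are controlled by (9) and interior estimates, which give $\int_{\{r<|x-x_i|<2r\}}|\nabla^2u|^2\le C\delta^{2s}r^{-N}$ for $r\ge\delta$.

### Step 3: the form on these vectors

By (20), (22) and (24),
$$Q(\psi_\eta,\psi_\eta)=\int E_\eta[\hat u]\psi_\eta+2\varepsilon\sum t_i\int\chi_i\hat uZ_\eta+\langle\mathcal N_\eta,Z_\eta\rangle+o(1).$$

- On the support of $E_\eta$ we have $\psi_\eta=-\dot g+o(1)$. So the first term equals $\int(-\Delta h_\eta)\dot g+o(1)=\sum\tilde a_iX_ih_\eta(x_i)+o(1)$. By (23) it tends to $\sum a_ia_jX_i^x(X_i^x+X_j^y)m^0_{ij}$.
- The second term equals $-2\varepsilon\sum t_i^2\int_{B_i}\hat u^2+O(\varepsilon)$. By (12) it tends to $-2s\kappa\sum t_i^2a_i^q$.
- By (21) and (22), exactly as in (16), the third term tends to $-\theta\sum_{i\ne j}a_ia_jX_i^x(X_i^x+X_j^y)\Gamma(x-y)$.

Comparing with (6),
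$$Q(\psi_\eta,\psi_\eta)\to\mathcal H(\eta). \tag{26}$$

By (19), (24) and (25), the map $\eta\mapsto\Pi\psi_\eta$ is an isomorphism onto the range of $\Pi$. Formulas (25) and (26) also hold for $\Pi\psi_\eta$. Hence
$$k+\operatorname{ind}\mathcal H\le\operatorname{ind}u\le\operatorname{ind}_0u\le k+\operatorname{ind}_0\mathcal H .$$
By Lemma 4, this proves (2) when $N\ge5$ and $\kappa>0$. It also proves the assertion for $\kappa=0$.

### Step 4: the extra null direction for $N=4$

Let $N=4$ and $\kappa>0$. Then $\eta_*\in\ker\mathcal H$, so this direction must be computed to order $\varepsilon$. Since $\varepsilon\asymp1/|\log\delta|$, we have $O(\delta^+)=o(\varepsilon)$.

Write $X_i^*=(x-x_i)\cdot\nabla+1$, and put
$$h_*=-g_\varepsilon-\sum\chi_iX_i^*g_\varepsilon,\qquad\psi_*=Z_{\eta_*}+h_* .$$
We have $g_\varepsilon-g=\varepsilon\,Gg_\varepsilon$. At small distance $r$ from $x_i$, Green's formula and interior estimates give $|\nabla^jGg_\varepsilon|\le Cr^{-j}|\log r|$ for $j\le2$. Thus $h_*=h_{\eta_*}+O(\varepsilon)$ in $H^1_0$, and $|h_*|\le C|\log r|$ near $x_i$. By (18), $\|Kh_*\|_{H^{-1}}=O(\delta^+)$.

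Away from the $x_i$ we have $(-\Delta-\varepsilon)h_*=-E_{\eta_*}[g_\varepsilon]-2\varepsilon\sum\chi_ig_\varepsilon$. Points have zero capacity, so this holds in $H^{-1}$. Also $\hat u-g_\varepsilon\to0$ in $L^{4/3}\subset H^{-1}$, because it is bounded in $L^{3/2}$ and tends to $0$ almost everywhere. Therefore
$$L\psi_*=E_{\eta_*}[\hat u-g_\varepsilon]+2\varepsilon\sum\chi_i(\hat u-g_\varepsilon)+\mathcal N_{\eta_*}-Kh_*=o(\varepsilon)\quad\text{in }H^{-1}.$$

Let $\psi=Z_\eta+h$ with $h$ bounded in $H^1_0$. Put
$$\varphi=\psi_*+\hat u=\Big(1+\sum\chi_iX_i^*\Big)(\hat u-g_\varepsilon).$$
Since $L\hat u=-(2p-2)\hat f$, formula (15) gives
$$Q(\psi,\psi_*)=\langle LZ_\eta,\varphi\rangle-(2p-2)J_\eta+o(\varepsilon).$$
Insert (20). By (11), $\varphi=O(\delta^+)$ on $\Omega'$, so $E_\eta$ contributes $o(\varepsilon)$.

By (13), (21) and (22),
$$\langle\mathcal N_\eta,\hat u\rangle=2pJ_\eta+O(\delta^+),\qquad\langle\mathcal N_\eta,\psi_*\rangle=-\mu J_\eta+O(\delta^+).$$
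The nonlocal terms therefore add up to $(2-\mu)J_\eta+O(\delta^+)$. The term $(2-\mu)J_\eta$ is zero if $k=1$ or $\mu=2$. Otherwise $\mu>2$, and it is $O(\delta^{\mu-2})$.

It remains to compute $2\varepsilon\sum t_i\int_{B_i}\hat u\varphi$. In dimension four, $w(1+X_i^*)w=\frac12\operatorname{div}((x-x_i)w^2)$. We know that $\hat u-g\to0$ in $L^{4/3}$, and that $(1+X_i^*)(g_\varepsilon-g)\to0$ in $L^4(B_i)$. Hence
$$\int_{B_i}\hat u\varphi=\int_{B_i}\hat u(1+X_i^*)\hat u-\int_{B_i}g(1+X_i^*)g+o(1).$$
The boundary terms on $\partial B_i$ cancel up to $o(1)$, by (11). The pole of $g$ leaves
$$\lim_{r\to0}\frac r2\int_{\partial B_r(x_i)}g^2=\frac{\tilde a_i^2}{16\pi^2}.$$
We conclude that
$$Q(\psi,\psi_*)=\frac\varepsilon{8\pi^2}\sum t_ia_i^2+o(\varepsilon). \tag{27}$$

Now consider $\psi_*/\sqrt\varepsilon$. Its image under $L$ tends to $0$ in $H^{-1}$. By (27), its $Q$-pairing with each $\psi_\eta$ tends to $0$, and its $Q$-pairing with itself tends to $|a|^2/(8\pi^2)>0$.

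### Step 5: the eigenvalues

We use the following fact from linear algebra. Let $\mathcal A_n\to\mathcal A$ be quadratic forms on $V_1\oplus\dots\oplus V_m$, with $\mathcal A$ positive definite on $V_1\oplus\dots\oplus V_{m-1}$. Let
$$\mathcal G_n=(1+o(1))\sum_l\epsilon_l^{-1}|\eta_l|^2,\qquad\epsilon_1\gg\dots\gg\epsilon_m>0.$$
Then the eigenvalues of $\mathcal A_n$ relative to $\mathcal G_n$ are $\epsilon_l(\alpha+o(1))$. Here $\alpha$ runs over the eigenvalues of the form on $V_l$ obtained by minimizing $\mathcal A(\eta_1+\dots+\eta_l)$ over $\eta_1,\dots,\eta_{l-1}$.

To prove this, complete squares. This block-diagonalizes $\mathcal A_n$ by adding to each $\eta_l$ a bounded linear function of the later variables. The substitution changes $\mathcal G_n$ by a factor $1+o(1)$. The claim then follows from the min–max principle.

Apply this to $Q$ on the range of $\Pi$, using (19), (25), (26) and Lemma 4.

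- For $N\ge5$, use the blocks $t$ and $(\beta_i/\ell_i)_i$. Their scales are $C_N\delta^{N-2}\gg C_N\delta^N$.
- For $N=4$, use the blocks $\{t:\sum t_i=0\}$, the line through $\psi_*/\sqrt\varepsilon$, and $(\beta_i/\ell_i)_i$. Their scales are $C_4\delta^2\gg C_4\varepsilon\delta^2/k\gg C_4\delta^4$.

Since $1-1/\lambda_j=(1+o(1))(\lambda_j-1)$ in this group, we obtain all the stated expansions. They imply (2) for $N=4$ as well. ∎

For $N=4$, the constants $20\pi^2$ and $5/(2k)$ agree with those found for the local equation in [CYZ].

## 6. Proof of Theorem 3

We use a Lyapunov–Schmidt reduction in a weighted supremum norm, in the style of [DFM]. The norm keeps us inside the positive cone, where $f$ is smooth for every $p$.

**Parameters.** Let $\xi^0$ be the given critical point, and let $\kappa^0,a^0$ be as in the converse part of Lemma 4. For $\mathsf p=(\kappa,a,\xi)$ with $\|a\|_q=1$, let $\mathcal F(\mathsf p)$ be the linear form $\eta\mapsto\partial_\eta\Psi_\kappa(a,\xi)$. It vanishes at $\mathsf p^0=(\kappa^0,a^0,\xi^0)$.

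Its derivative there sends $(\dot\kappa,\eta')\in\mathbb R\times\mathcal T$ to $\eta\mapsto\mathcal H(\eta',\eta)-s\dot\kappa\sum a_i^qt_i$. If this form vanishes, taking $\eta=\eta_*$ gives $\dot\kappa=0$. Then $\eta'=0$, because $\mathcal H$ is nondegenerate on $\mathcal T$. So $\mathsf p^0$ is a nondegenerate zero of $\mathcal F$.

For $\mathsf p$ in a small closed neighbourhood of $\mathsf p^0$, define $\delta$ by $\varepsilon\Theta(\delta)=\kappa$. Put $\ell_i=a_i^{1/s}$, $x_i=\xi_i$, and
$$\mathcal U=G\Big(\sum f(U_{\ell_i\delta,x_i})\Big)\asymp\delta^s\mathsf r^{2-N}d,\qquad\|\phi\|_*=\sup|\phi|/\mathcal U,\qquad\mathsf w=\delta^{s+2}\mathsf r^{-N-2}.$$
Let $z_{i\alpha}=(\ell_i\delta)^{-s}z_\alpha((\cdot-x_i)/(\ell_i\delta))$ and $\vartheta_{i\alpha}=-\Delta z_{i\alpha}$. Then $|\vartheta_{i\alpha}|\le C\mathsf w$.

**Estimates.** By $G\le\Gamma$, (4) and boundary estimates, $G\mathcal U+G(\delta^{s+1}\mathsf r^{-N-1})\le C\mathcal U$. This implies:

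$(*)$ If $|F|\le\mathsf w$, then $\|GF\|_*\le C$. If in addition $F/\mathsf w\to0$ uniformly on $\{\mathsf r\le\Lambda\delta\}$ for each $\Lambda$, then $\|GF\|_*\to0$.

In particular, $\|G(f(\mathcal U)+\varepsilon\mathcal U)-\mathcal U\|_*\to0$. On $\{\|\phi\|_*\le\frac12\}$, the first two derivatives of $\phi\mapsto f(\mathcal U+\phi)$, in directions of norm $1$, are pointwise bounded by $Cf(\mathcal U)\le C\mathsf w$.

**The linear problem.** Consider
$$\mathcal L(\phi,c)=\Big(\phi-G\big[f'(\mathcal U)\phi+\sum c_{i\alpha}\vartheta_{i\alpha}\big],\ \Big(\int\vartheta_{i\alpha}\phi\Big)_{i,\alpha}\Big).$$
This is a compact perturbation of the identity. We claim that its inverse is uniformly bounded for small $\varepsilon$.

Otherwise there is a sequence with $\varepsilon\to0$, $\|\phi\|_*+|c|=1$ and $\mathcal L(\phi,c)\to0$. The rescalings of $\phi$ at $x_i$ converge locally uniformly to functions $\phi^i=O(U)$ in $\dot H^1$. Each $\phi^i$ is orthogonal to the $z_\alpha$ and satisfies
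$$-\Delta\phi^i=f'(U)\phi^i-\sum_\alpha(\lim c_{i\alpha})\Delta z_\alpha.$$
Testing with $z_\alpha$ gives $c\to0$. Section 2 then gives $\phi^i=0$. By $(*)$, $\|\phi\|_*\to0$, a contradiction.

**The nonlinear problem.** The contraction principle now gives $(\phi,c)$, continuous in $\mathsf p$, with $\|\phi\|_*+|c|\to0$ uniformly, such that $u=\mathcal U+\phi>0$ solves
$$-\Delta u=f(u)+\varepsilon u+\sum c_{i\alpha}\vartheta_{i\alpha}.$$
The last term is $o(\mathsf w)$. So along any sequence with $\varepsilon\to0$ and $\mathsf p$ convergent, $u$ satisfies the convergence in (8), the bounds (9), Lemma 8 and (12). Also $\hat u\to\sum a_iG(\cdot,\xi_i)$ in $C^1$ away from the poles.

These facts are all that is needed to derive (16), and (17) with error $o(1)$. Hence, uniformly in $\mathsf p$,
$$-\omega^{-1}\sum c_{i\alpha}\int\vartheta_{i\alpha}Z_\eta=\mathcal F(\mathsf p)(\eta)+o(1).$$
By Brouwer degree, there are parameters $\mathsf p_\varepsilon\to\mathsf p^0$ at which the left side vanishes for all $\eta$.

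Let $\eta$ run over the standard basis, and normalize each $Z_\eta$ in $H^1_0$. As in (25), the matrix $\int\vartheta_{i\alpha}Z_\eta=\int\nabla z_{i\alpha}\cdot\nabla Z_\eta$ then tends to an invertible diagonal matrix. So $c=0$ at $\mathsf p_\varepsilon$, and $u$ solves (1).

**Examples.** Let $N\ge5$ and $\mu\ge N-2$. We use the dumbbell domains of [MP]. The Robin function of the unit ball is a multiple of $(1-|x|^2)^{2-N}$. Since $q<2$, the function $\frac12a^2R(x)-a^q/q$ has a nondegenerate minimum.

For $k$ unit balls far apart, $\Psi_1$ is a sum of $k$ such functions plus the small terms containing $\theta\Gamma$. So it has a nondegenerate local minimum.

Join the balls by thin tubes. As the tubes shrink, the regular part of the Green function converges smoothly on compact subsets of the balls [MP]. So the minimum persists. By Lemma 4, it gives a nondegenerate local minimum of $\Phi_k$ with $\Phi_k>0$. By Theorem 2, the corresponding solutions have Morse index $k$. ∎
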